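\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\title{A diagonal proof of the Hahn--Jackson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Sudakov used random graphs to prove a conjecture of Hahn and Jackson: for every $k$, some digraph has stability number $k$ both before and after the removal of any $k-1$ directed paths. We give an explicit example, whose vertices are the cells of a table listing all words of length $k$ over $k$ letters. It is verified by a diagonal argument of a few lines.
\end{abstract}

\section{Introduction}

By a theorem of Gallai and Milgram \cite{GaMi}, $k$ disjoint directed paths suffice to cover the vertices of a digraph with stability number $k$. Hahn and Jackson \cite{HaJa} conjectured in 1990 that with one path fewer it may be impossible even to lower the stability number, and they found examples for $k \leq 3$. Bondy, Buchwalder, and Mercier \cite{BoBuMe} extended this to all $k$ of the form $2^a3^b$. Fox and Sudakov \cite{FoSu} then settled the conjecture by applying Janson's inequality and a deletion argument to a random graph on at least $2^{15k^2}$ vertices. Theirs is the only earlier proof for general $k$ that we know of. Here we prove their theorem, in the following form, with no probability, estimates, induction, or outside results.

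\begin{theorem}\label{main}
Let $k \geq 1$. There is an acyclic digraph $D$ on $k^{k+1}$ vertices such that $D$, and every digraph obtained from $D$ by removing the vertices of $k-1$ directed paths, has stability number $k$.
\end{theorem}

The paths need not be disjoint. To construct the underlying graph $G$ of $D$, write all $k^k$ words of length $k$ over the alphabet $\{1,\ldots,k\}$, in any order, as the rows of a table with $k$ columns. The vertices of $G$ are the cells of the table. Two distinct cells are adjacent \emph{unless} they lie in the same row, or they lie in the same column and hold different letters.

\begin{lemma}\label{table}
The graph $G$ satisfies the following. \\
(a) Its stability number is $k$. \\
(b) Every set $U$ of cells that meets all the rows contains a stable set of size $k$.
\end{lemma}

\begin{proof}
(a) Any two cells of a stable set share a row or a column, so the whole set lies in one row or in one column. A row is a stable set of size $k$. A stable set in a column holds distinct letters, so it has size at most $k$.

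(b) Suppose not. Cells of one column with distinct letters form a stable set, so for each $i$ there is a letter $z_i$ held by no cell of $U$ in column $i$. But then $U$ misses the row that spells $z_1z_2\ldots z_k$, a contradiction.
\end{proof}

It remains to orient $G$ along an ordered partition into stable sets of size $k$. This step is due to Hahn and Jackson \cite{HaJa} and is also used in \cite{FoSu}.

\begin{proof}[Proof of Theorem \ref{main}]
Every edge of $G$ joins two different rows. Direct it from the upper row to the lower one, and call the resulting acyclic digraph $D$. A directed path visits each row at most once, and a row has $k$ cells, so the cells outside any $k-1$ directed paths meet all the rows. By Lemma \ref{table}, both $D$ and the digraph induced by these cells have stability number $k$.
\end{proof}

\noindent
{\bf Remark.}\,
The proof in \cite{FoSu} rests on a graph with stability number $k$ in which \emph{every} set containing a $1/k$ fraction of the vertices includes a stable set of size $k$. Graphs of this kind go back, in complementary form, to Erd\H{o}s and Rogers \cite{ErRo}, and other constructions of them \cite{AlKr,DuRo} could replace the random graph in that proof. The saving here comes from doing without this property, since only the sets that meet every row matter. In fact $G$ is far from having it when $k$ is large: the cells outside the first column that hold a letter other than $1$ make up a $(1-1/k)^2$ fraction of the table, yet no $k$ of them are stable.

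Both parts of Lemma \ref{table} have precedents. The complement of $G$ is obtained by placing a complete $k$-partite graph on each line of a grid. Dudek and R\"odl \cite{DuRo} kept cliques small in the same way, with random complete multipartite graphs on the lines of a generalized quadrangle. The diagonal argument in part (b) is the one behind the classical fact that $K_{k,k^k}$ is not $k$-choosable; see \cite{ErRuTa} for choosability and \cite[Section 3]{CaEr} for a recent use of this example.

\end{document}
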